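# Untwisting Ext over twisted tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhu proved that the Yoneda algebra of a Takeuchi smash product of two pseudo-coherent modules is the smash product of their Yoneda algebras. We prove a cochain-level theorem for an arbitrary twisted tensor product $A\otimes_\tau B$ over a commutative ring. For an admissible pair of modules, a dg algebra computing Ext is isomorphic, as a complex, to the one for the untwisted product $A\otimes B$. No Hopf algebra, grading, pseudo-coherence or bijectivity of $\tau$ is assumed. Consequently the Yoneda algebra factorizes canonically if and only if the ordinary Künneth map is bijective. We also characterize the Artin–Schelter regular one-sided twisted tensor products, and compute the inverse dualizing bimodule of a Takeuchi smash product.

## 1. Introduction

Let $k$ be a commutative ring. The algebras $A,B$ and the modules $M,N,T$ below are projective over $k$. We write $A^p=A^{\otimes p}$ and omit summation signs.

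A *twisted tensor product* $R=A\otimes_\tau B$ is an algebra structure on $A\otimes B$ for which the canonical maps from $A$ and $B$ are algebra maps and $ab=a\otimes b$. Its twisting map is $\tau(b\otimes a)=ba$. We do not assume that $\tau$ is bijective.

Let $H$ be a Hopf algebra with bijective antipode $S$, let $A$ be a left $H$-module algebra, and let $B$ be a left $H$-comodule algebra. Then $\tau(b\otimes a)=b_{-1}\cdot a\otimes b_0$ defines the *Takeuchi smash product* $A\#B$.

A module is *pseudo-coherent* if it has a resolution by finitely generated projectives.

### 1.1. Previous results

The Yoneda algebra of a product module is known to be a twisted tensor product of Yoneda algebras in the following cases.

- Bergh and Oppermann [BO, Theorem 3.7] treat bicharacter twists and graded modules over a field.
- Shen, Zhou and Lu [SZL, Theorem A] treat the trivial modules of connected graded algebras over a field. Both Ext algebras must be degreewise finite-dimensional, $B$ must have a pure resolution, and $\tau(y_i\otimes a)=\sum_j\sigma_{ij}(a)\otimes y_j$ on the generators of $B$.
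- Wu and Zhu [WZ, Theorem 0.1] treat Takeuchi smash products over a field. They take an $A\#H$-module $M$ and an $(H,B)$-Hopf module $N$, pseudo-coherent over $A$ and $B$ respectively.
- Wang and Witherspoon [WW, §4] treat bicharacter twists and trivial modules over a hereditary ring. The algebras are free of finite rank, and one has flat cohomology.

These are the strongest such factorization theorems that I know. Each of these factorizations follows from Theorem A and its corollaries.

### 1.2. Admissible pairs

Let $\mathsf m$ denote any multiplication or module action.

**Definition.** A *matched pair* consists of a left $A$-module $M$, a left $B$-module $N$, and linear *crossings*
$$c_{Y,X}:Y\otimes X\to X\otimes Y\qquad (Y\in\{B,N\},\ X\in\{A,M\}).$$
We require $c_{B,A}=\tau$, $c_{Y,A}(y\otimes1)=1\otimes y$, $c_{B,X}(1\otimes x)=x\otimes1$, and
$$\begin{aligned}
c_{Y,X}(1\otimes\mathsf m)&=(\mathsf m\otimes1)(1\otimes c_{Y,X})(c_{Y,A}\otimes1)&&\text{on }Y\otimes A\otimes X,\\
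c_{Y,X}(\mathsf m\otimes1)&=(1\otimes\mathsf m)(c_{B,X}\otimes1)(1\otimes c_{Y,X})&&\text{on }B\otimes Y\otimes X.
\end{aligned}\tag{1}$$

These are compatibility conditions of the kind used in [SW1]. For $\tau$ itself they follow from the associativity of $R$. They make $T=M\otimes N$ a left $R$-module via $(\mathsf m\otimes\mathsf m)(1\otimes c_{B,M}\otimes1)$.

Put $\Gamma=\operatorname{End}_k(M)$. The pair is *admissible* if the following two conditions hold.

**(H1)** The maps $c_{N,A}$ and $c_{N,M}$ are bijective.

**(H2)** For $Y=B,N$ there is a linear map $Y\to\Gamma\otimes Y$, written $y\mapsto y_{-1}\otimes y_0$, such that $c_{Y,M}(y\otimes m)=y_{-1}m\otimes y_0$ and the map
$$\lambda_Y:\Gamma\otimes Y\to\Gamma\otimes Y,\qquad \gamma\otimes y\mapsto\gamma y_{-1}\otimes y_0$$
is bijective.

No coassociativity is involved in (H2). If $M$ is finitely generated over $k$, it says that the partial transposes of $c_{B,M}$ and $c_{N,M}$ are bijective. This is the "second inverse" condition familiar from the theory of $R$-matrices.

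There are two basic families of admissible pairs.

*Takeuchi pairs.* Let $M$ be any $A\#H$-module and $N$ any $(H,B)$-Hopf module. Put $c_{Y,X}(y\otimes x)=y_{-1}\cdot x\otimes y_0$. Its inverse is $x\otimes y\mapsto y_0\otimes S^{-1}(y_{-1})\cdot x$, and $\lambda_Y^{-1}(\gamma\otimes y)=\gamma S(y_{-1})\otimes y_0$. Here $T$ is the module $M\#N$ of [WZ]. Bicharacter twists are the case of a group algebra $H$.

*Augmented pairs.* Let $A,B$ be augmented, and let $\tau$ be any twisting map with $\tau(B_+\otimes A_+)\subseteq A_+\otimes B_+$. Take $M=N=k$, with flips as the three remaining crossings.

### 1.3. The main theorem

For a left module $L$ over an algebra $\Lambda$, let
$$\mathcal E_\Lambda(L)=\bigoplus_n\operatorname{Hom}(\Lambda^n\otimes L,L),$$
with the bar differential and the product $FG=F\circ(1\otimes G)$. This is the standard dg algebra whose cohomology is the Yoneda algebra of $L$. Write $\mathcal E_A,\mathcal E_B,\mathcal E_R$ for the dg algebras of $M,N,T$, and $E_A,E_B,E_R$ for their cohomology.

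The tensor product of the bar resolutions of $N$ and $M$ gives the *untwisted* double complex
$$D^{q,p}=\operatorname{Hom}\big((B^q\otimes N)\otimes(A^p\otimes M),\,M\otimes N\big),\qquad d=\partial+(-1)^q\delta.$$
Here $\partial$ and $\delta$ are the bar differentials for $B$ and $A$. Put $(v\boxtimes u)(y\otimes x)=u(x)\otimes v(y)$. The chain map $\boxtimes:\mathcal E_B\otimes\mathcal E_A\to D$ induces the ordinary Künneth map
$$\kappa:E_B\otimes E_A\to \mathrm H^*(D)=\operatorname{Ext}^*_{A\otimes B}(M\otimes N,M\otimes N).$$
Neither $D$ nor $\kappa$ involves $\tau$ or the crossings.

**Theorem A.** *Let $(M,N)$ be an admissible pair for $R=A\otimes_\tau B$. There are an explicit dg algebra $C$, a quasi-isomorphism of dg algebras $\mathcal E_R\to C$, dg algebra maps $\iota_A:\mathcal E_A\to C$ and $\iota_B:\mathcal E_B\to C$, and an isomorphism of complexes*
$$\Psi:D\xrightarrow{\ \cong\ }C\qquad\text{with}\qquad\Psi(v\boxtimes u)=\iota_B(v)\iota_A(u).$$
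*Consequently:*

1. *There is an isomorphism of graded $k$-modules*
$$\operatorname{Ext}^*_{A\otimes_\tau B}(T,T)\cong\operatorname{Ext}^*_{A\otimes B}(M\otimes N,M\otimes N).$$
*The Yoneda product on the left is induced by $\phi\star\phi'=\Psi^{-1}(\Psi\phi\cdot\Psi\phi')$.*
2. *This isomorphism identifies the multiplication map $E_B\otimes E_A\to E_R$ with $\kappa$. Thus $\iota_A,\iota_B$ exhibit $E_R$ as a twisted tensor product $E_B\otimes_\sigma E_A$ if and only if $\kappa$ is bijective.*
3. *If $A$ and $M$, or $B$ and $N$, are finitely generated $k$-modules, then $\mathcal E_R$ is quasi-isomorphic as a dg algebra to a twisted tensor product of $\mathcal E_B$ and $\mathcal E_A$.*

Section 4.3 shows that neither (H1) nor (H2) can be omitted.

**Corollary 1.** *Let $k$ be a field and $(M,N)$ an admissible pair. Suppose that one of the following holds.*

- *(a) Both modules are pseudo-coherent.*
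- *(b) One module is pseudo-coherent with degreewise finite-dimensional Yoneda algebra. The other is arbitrary.*
- *(c) Both modules are finite-dimensional, and one of $E_A,E_B$ is degreewise finite-dimensional.*

*Then $E_R\cong E_B\otimes_\sigma E_A$, with $\sigma(E_A^p\otimes E_B^q)\subseteq E_B^q\otimes E_A^p$.*

For augmented pairs, case (c) removes from [SZL, Theorem A] the grading, the purity hypothesis, the special form of $\tau$, and one of the two finiteness hypotheses.

For Takeuchi pairs the product has a closed form. Let $H$ act on $\mathcal E_A$ by $(h\cdot u)(x)=h_2\cdot u(S^{-1}(h_1)\cdot x)$. Let it act on $D$ in the same way, through the input $A^p\otimes M$ and the output $M$. As in [WZ], define
$$\rho v\in\operatorname{Hom}(B^q\otimes N,H\otimes N),\qquad(\rho v)(y)=S(y_{-1})v(y_0)_{-1}\otimes v(y_0)_0 .$$
If $k$ is a field and $N$ is pseudo-coherent, this induces the coaction $v\mapsto v_{-1}\otimes v_0$ on $E_B$ used there. For arbitrary $N$, each $\xi\in H^*$ still gives an operator $v\mapsto v^\xi=(\xi\otimes1)\rho v$ on $E_B$.

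**Corollary 2.** *For every Takeuchi pair, $E_R\cong \mathrm H^*(D,\star)$. For $\phi\in D^{q,p}$, $\phi'\in D^{q',p'}$, $\mathbf b\in B^q$ and $\mathbf a\in A^p$, the product is*
$$(\phi\star\phi')(\mathbf b\otimes y\otimes\mathbf a\otimes x)=(-1)^{pq'}\big(S(y_{-1})n_{-1}\cdot\phi\big)(\mathbf b\otimes n_0\otimes\mathbf a\otimes m),\tag{2}$$
*where $\phi'(y_0\otimes x)=m\otimes n$.*

*If $k$ is a field, then classes $u\in E_A^p$ and $v\in E_B^q$ satisfy the following relations in $E_R$.*

- *(i) If $N$ is pseudo-coherent, then $uv=(-1)^{pq}\,v_0\,(v_{-1}\cdot u)$.*
- *(ii) If $E_A^p$ has a finite basis $(u_i)$ and $h\cdot u=\sum_i\xi_i(h)u_i$, then $uv=(-1)^{pq}\sum_i v^{\xi_i}u_i$.*

Case (a) together with (i) says that $E_R^{\rm op}$ is the graded Takeuchi smash product $E_A^{\rm op}\#E_B^{\rm op}$. This is the theorem of Wu and Zhu; the opposites reflect our order of composition for left modules. Case (b) goes further. For example, if $A$ is noetherian and $\dim M<\infty$, it applies to every Hopf module $N$, finitely generated or not.

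Theorems B and C, in Sections 5 and 6, strengthen the results of [WZ] on Artin–Schelter regularity and Nakayama automorphisms.

## 2. A dg model for every module

The resolution and shuffle map in this section go back to Guccione and Guccione [GG] and to Shepler and Witherspoon [SW1, SW2]. We give proofs because we need multiplicativity and must avoid $\tau^{-1}$.

Let $Y$ be a tensor word in $B,N$ and $X$ a tensor word in $A,M$. Define $c_{Y,X}$ by moving the letters of $Y$ to the right, one crossing at a time. Stopping at a shuffle $w$ of the two words gives a map $c_w$. The order of the steps does not matter, since two crossings available at the same moment involve disjoint tensor factors. By (1), crossings commute with multiplications and actions performed inside either word. We call this property *naturality*.

In this section $T$ is any left $R$-module that is projective over $k$. Put
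$$K_{q,p}(T)=R\otimes B^q\otimes A^p\otimes T .$$
Let $B$ act on $A^p\otimes T$ from the left, by crossing $A^p$ and then acting on $T$. Let $A$ act on $R\otimes B^q$ from the right, by crossing $B^q$ and then multiplying into $R$. The corresponding two-sided bar complexes give differentials
$$\partial=\sum_{j=0}^q(-1)^j\partial_j,\qquad\delta=\sum_{i=0}^p(-1)^i\delta_i.$$

Every $\partial_j$ commutes with every $\delta_i$. If one of them is an inner face, this is naturality. For $(\partial_0,\delta_0)$ and $(\partial_q,\delta_p)$ it is the relation $ba=\tau(b\otimes a)$ in $R$. The faces $\partial_0$ and $\delta_p$ involve disjoint factors. For $(\partial_q,\delta_0)$ both composites perform the same crossings. So $K(T)$ is a complex with $d=\partial+(-1)^q\delta$.

Let $C(T)=\operatorname{Hom}_R(K(T),T)$, so that $C^{q,p}=\operatorname{Hom}(B^q\otimes A^p\otimes T,T)$. We also write $\partial_j,\delta_i$ for its cofaces. For $f\in C^{q,p}$ and $g\in C^{q',p'}$ set
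$$f*g=f\circ(1_{B^q\otimes A^p}\otimes g)\circ(1_{B^q}\otimes c_{B^{q'},A^p}\otimes1),\qquad fg=(-1)^{pq'}f*g .$$

**Proposition 3.** *The complex $K(T)$ is a projective resolution of $T$, and $K(R)$ is a projective bimodule resolution of $R$. Moreover $C(T)$ is a dg algebra, and there is a quasi-isomorphism of dg algebras $\nabla:\mathcal E_R(T)\to C(T)$.*

*Proof. Exactness.* Projectivity of the terms is clear. First take $T=R=A\otimes B$. For fixed $q$, the $\delta$-complex is $\operatorname{Bar}(R\otimes B^q,A,A)\otimes B$. Its homology is $R\otimes B^q\otimes B$, in degree $p=0$. Hence the inclusion
$$\operatorname{Bar}(R,B,B)\subseteq K_{\bullet,0}(R)\subseteq K(R)$$
is a quasi-isomorphism, and $K(R)$ resolves $R$. This resolution splits as a complex of right $R$-modules. Therefore $K(T)=K(R)\otimes_RT$ resolves $T$.

*The product.* The unit is $1_T$. Both bracketings of a triple product perform the same crossings and have the same sign. Naturality gives
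$$\partial_j(f*g)=\begin{cases}\partial_jf*g,&j\le q,\\ f*\partial_{j-q}g,&j>q,\end{cases}\qquad\qquad\partial_{q+1}f*g=f*\partial_0g,$$
and the same identities for $\delta$, with $p$ in place of $q$. Thus
$$\partial(f*g)=\partial f*g+(-1)^qf*\partial g,\qquad \delta(f*g)=\delta f*g+(-1)^pf*\delta g.$$
Inserting the sign $(-1)^{pq'}$ gives the Leibniz rule for $d$.

*The comparison.* For a shuffle $w$ of $B^q$ and $A^p$, let $\ell(w)$ count the pairs consisting of a letter $A$ and a letter $B$ to its right. Regarding every letter as mapping to $R$, define
$$\mathrm{sh}=\sum_w(-1)^{\ell(w)}\,1\otimes c_w\otimes1:\ K_{q,p}(T)\to R\otimes R^{p+q}\otimes T .$$
Apply the $i$-th bar face to the term indexed by $w$. Its sign is $(-1)^{i+\ell(w)}$. There are three cases.

- The face multiplies a letter $A$ and a letter $B$. It cancels against the same face of the word with those two letters exchanged.
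- The face multiplies two letters $B$, or absorbs a letter $B$ at an end. Let $\bar w$ be the shorter word, and let $j$ count the letters $B$ among the first $i$ letters of $w$. By naturality the term is $c_{\bar w}\partial_j$. Since $\ell(w)-\ell(\bar w)=i-j$, its sign is $(-1)^{j+\ell(\bar w)}$.
- The face involves only letters $A$. Let $j$ count the letters $A$ among the first $i$ letters. The term is $c_{\bar w}\delta_j$. Since $\ell(w)-\ell(\bar w)=q-i+j$, its sign is $(-1)^{q+j+\ell(\bar w)}$.

In each of the last two cases, every pair $(\bar w,j)$ occurs exactly once. So $\mathrm{sh}$ is a chain map between projective resolutions, lifting $1_T$. Hence $\nabla=\operatorname{Hom}_R(\mathrm{sh},T)$ is a quasi-isomorphism.

Finally, cut a shuffle as $w=w'w''$, with $w'$ of type $(q,p)$ and $w''$ of type $(q',p')$. Then
$$c_w=(c_{w'}\otimes c_{w''})(1\otimes c_{B^{q'},A^p}\otimes1),\qquad\ell(w)=\ell(w')+\ell(w'')+pq'.$$
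Summing over $w$ gives $\nabla(FG)=\nabla(F)\nabla(G)$. ∎

## 3. Proof of Theorem A

Take $T=M\otimes N$ and $C=C(T)$. Let $\Gamma$ act on $T$ through $M$.

**Step 1: extending (H2) to words.** For words in $B,N$, define inductively
$$(y\otimes z)_{-1}\otimes(y\otimes z)_0=y_{-1}z_{-1}\otimes y_0\otimes z_0.\tag{3}$$
Then $c_{Y,M}(y\otimes m)=y_{-1}m\otimes y_0$ for every word $Y$. The map $\lambda_{Y\otimes Z}$ is $\lambda_Y$ followed by $\lambda_Z$, each acting on its own factors. So all the maps $\lambda_Y$ are bijective.

For a left $\Gamma$-module $W$ we have $\operatorname{Hom}(Y,W)=\operatorname{Hom}_\Gamma(\Gamma\otimes Y,W)$. Precomposing with the $\Gamma$-linear bijection $\lambda_Y$ shows that
$$\phi\longmapsto\big(y\mapsto y_{-1}\phi(y_0)\big)\quad\text{is a bijection of }\operatorname{Hom}(Y,W).\tag{4}$$

Since $Y$ is projective over $k$, the map $\Gamma\otimes Y\to\operatorname{Hom}(M,M\otimes Y)$ is injective. Naturality therefore gives the identities
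$$\mathsf m(y)_{-1}\otimes\mathsf m(y)_0=y_{-1}\otimes\mathsf m(y_0),\qquad a'y'_{-1}\otimes y'_0=y_{-1}a\otimes y_0.\tag{5}$$
Here $\mathsf m$ is any multiplication or action inside $Y$, we write $c_{Y,A}(y\otimes a)=a'\otimes y'$, and elements of $A$ are viewed in $\Gamma$.

**Step 2: the bijection $\Psi$.** For $f\in C^{q,p}$ put
$$\tilde f=f\circ(1_{B^q}\otimes c_{N,A^p\otimes M})\in D^{q,p}.$$
By (H1), $f\mapsto\tilde f$ is bijective. Define $\Psi$ by
$$\widetilde{\Psi\phi}(y\otimes x)=y_{-1}\,\phi(y_0\otimes x),\qquad y\in B^q\otimes N,\quad x\in A^p\otimes M.\tag{6}$$
It is bijective by (4), applied to $W=\operatorname{Hom}(A^p\otimes M,T)$.

**Step 3: $\Psi$ commutes with every coface.**

For $j\ge1$, the map $\widetilde{\partial_jf}$ is $\tilde f$ precomposed with the $j$-th multiplication or action in $B^{q+1}\otimes N$. This is clear for $j\le q$. For $j=q+1$, first $n$ and then $b$ cross $A^p\otimes M$, after which $b$ acts on $n$. By naturality this is the same as letting $bn$ cross. The first identity in (5) now gives $\partial_j\Psi=\Psi\partial_j$.

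For $i\ge1$, naturality shows that $\widetilde{\delta_if}$ is $\tilde f$ precomposed with the $i$-th multiplication or action in $A^{p+1}\otimes M$. Formula (6) does not touch this variable, so $\delta_i\Psi=\Psi\delta_i$.

An element $b\in B$ acts on $T$ as $b_{-1}\otimes b_0$. By (3),
$$\widetilde{\partial_0\Psi\phi}(b\otimes y\otimes x)=(b_{-1}y_{-1}\otimes b_0)\,\phi(y_0\otimes x)=\widetilde{\Psi\partial_0\phi}(b\otimes y\otimes x).$$

Finally, $\widetilde{\delta_0f}(y\otimes a\otimes x)=a'\tilde f(y'\otimes x)$. The second identity in (5) gives
$$\widetilde{\delta_0\Psi\phi}(y\otimes a\otimes x)=a'y'_{-1}\phi(y'_0\otimes x)=y_{-1}a\,\phi(y_0\otimes x)=\widetilde{\Psi\delta_0\phi}(y\otimes a\otimes x).$$
Thus $\Psi$ is an isomorphism of double complexes.

**Step 4: the two algebra maps.** For $v\in\mathcal E_B^q$ and $u\in\mathcal E_A^p$, put
$$\iota_B(v)=(1_M\otimes v)(c_{B^q,M}\otimes1_N)\in C^{q,0},\qquad \iota_A(u)=c_{N,M}(1_N\otimes u)\,c_{N,A^p\otimes M}^{-1}\in C^{0,p}.$$
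Both maps are unital. Both $\iota_B(v)\iota_B(v')$ and $\iota_B(vv')$ send $\mathbf b\otimes\mathbf b'\otimes m\otimes n$ to
$$\mathbf b_{-1}\mathbf b'_{-1}m\otimes v\big(\mathbf b_0\otimes v'(\mathbf b'_0\otimes n)\big).$$
For $\iota_A$ we have
$$\iota_A(u)\,(1\otimes\iota_A(u'))\,c_{N,A^{p+p'}\otimes M}=\iota_A(u)\,c_{N,A^p\otimes M}\,(1\otimes1\otimes u')=c_{N,M}(1\otimes uu').$$
So both maps are multiplicative. Moreover,
$$\widetilde{\iota_B(v)\iota_A(u)}(\mathbf b\otimes n\otimes x)=\iota_B(v)\big(\mathbf b\otimes n_{-1}u(x)\otimes n_0\big)=\mathbf b_{-1}n_{-1}u(x)\otimes v(\mathbf b_0\otimes n_0).$$
By (6), this says that $\iota_B(v)\iota_A(u)=\Psi(v\boxtimes u)$. Taking $u=1_M$ or $v=1_N$ shows that $\iota_B$ and $\iota_A$ are chain maps.

Together with Proposition 3, this proves the main assertion and parts 1 and 2. Under the hypothesis of part 3, the map $\boxtimes$ is bijective. So multiplication $\mathcal E_B\otimes\mathcal E_A\to C$ is an isomorphism of complexes, which proves part 3. ∎

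## 4. The corollaries and the role of the hypotheses

### 4.1. Proof of Corollary 1

For cocycles $u,v$ of degrees $p,q$, the element $\Psi^{-1}(\iota_A(u)\iota_B(v))$ is a cocycle in $D^{q,p}$. It therefore suffices to show that $\kappa$ is bijective and that every cocycle in $D^{q,p}$ has its class in $\kappa(E_B^q\otimes E_A^p)$.

These statements concern only $D$, so they are symmetric in the two modules. Exchanging the modules if necessary, we may assume:

- (α) $M$ is pseudo-coherent, or $\dim N<\infty$;
- (β) $N$ is pseudo-coherent, or $\dim E_A^p<\infty$ for all $p$.

Choose a projective resolution $P$ of $M$, with finitely generated terms if $M$ is pseudo-coherent. By (α), $\operatorname{Hom}_A(P,M\otimes N)=\operatorname{Hom}_A(P,M)\otimes N$. Choose a comparison map from $P$ to the bar resolution, and a chain map $\operatorname{Hom}_A(P,M)\to E_A$ inducing the identity on cohomology. They give a $B$-linear quasi-isomorphism
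$$\operatorname{Hom}(A^\bullet\otimes M,M\otimes N)\to E_A\otimes N,$$
where $B$ acts on $N$ only.

Applying $\operatorname{Hom}(B^\bullet\otimes N,-)$ gives a map of first-quadrant double complexes with source $D$. It is a quasi-isomorphism for each fixed $q$. Hence
$$\mathrm H^n(D)\cong\bigoplus_{p+q=n}\operatorname{Ext}^q_B(N,E_A^p\otimes N)\cong\bigoplus_{p+q=n}E_B^q\otimes E_A^p,$$
where the second isomorphism uses (β). The composite is inverse to $\kappa$, and it sends cocycles in $D^{q,p}$ to the $(q,p)$ summand. ∎

### 4.2. Proof of Corollary 2

Inverting the crossing in (6) gives
$$\Psi\phi(\mathbf b\otimes x\otimes n)=\mathbf b_{-1}n_{-1}\,\phi\big(\mathbf b_0\otimes n_0\otimes S^{-1}(n_{-2})\cdot x\big).$$
With $\phi'(y_0\otimes x)=m\otimes n$, it follows that
$$\begin{aligned}\widetilde{\Psi\phi*\Psi\phi'}(\mathbf b\otimes y\otimes\mathbf a\otimes x)&=\Psi\phi\big(\mathbf b\otimes y_{-1}\cdot(\mathbf a\otimes m)\otimes n\big)\\&=\mathbf b_{-1}n_{-1}\,\phi\big(\mathbf b_0\otimes n_0\otimes S^{-1}(n_{-2})y_{-1}\cdot(\mathbf a\otimes m)\big).\end{aligned}$$
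Applying (6) to the right side of (2), without its sign, gives
$$\mathbf b_{-1}y_{-3}S(y_{-2})n_{-1}\,\phi\big(\mathbf b_0\otimes n_0\otimes S^{-1}(n_{-2})y_{-1}\cdot(\mathbf a\otimes m)\big).$$
The two expressions agree, which proves (2).

The operators $u\mapsto h\cdot u$ and $v\mapsto\rho v$ are chain maps, where $B$ acts on $H\otimes N$ through $N$. For the zeroth cofaces this follows from $h_2S^{-1}(h_1)=\varepsilon(h)=S(h_1)h_2$. The other cofaces are given by $H$-linear or $H$-colinear maps.

For a linear map $s:H\to\mathcal E_A^r$, let
$$J_s:\operatorname{Hom}(B^\bullet\otimes N,H\otimes N)\to D^{\bullet,r}$$
be induced by $h\otimes n\mapsto s(h)(-)\otimes n$. It commutes with $\partial$, and $\delta J_s=J_{\delta s}$. For cocycles $u,v$ and $s(h)=h\cdot u$, formula (2) gives
$$(1\boxtimes u)\star(v\boxtimes1)=(-1)^{pq}J_s(\rho v).$$

If $N$ is pseudo-coherent, then $\operatorname{Ext}_B(N,H\otimes N)=H\otimes E_B$, and $\rho v$ has class $v_{-1}\otimes v_0$. Applying the chain map $J_s$ gives (i).

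For (ii), represent the $u_i$ by cocycles and write $s(h)=\sum_i\xi_i(h)u_i+\delta t(h)$ with $t$ linear. Then
$$J_s(\rho v)=\sum_i v^{\xi_i}\boxtimes u_i+\delta J_t(\rho v).$$
The last term is a total coboundary, because $\partial J_t(\rho v)=0$. ∎

### 4.3. The hypotheses are needed

Let $k$ be a field, $A=k[t]$, $B=k[x]$, and $xt=\zeta tx$ with $\zeta\ne0,1$. Let $T$ be a one-dimensional module on which $(t,x)$ acts as $(t_0,x_0)$. The Koszul bimodule resolution computes $E_R$ by a complex $k\to k^2\to k$ whose last map is $(1-\zeta)(x_0,t_0)$. So $E_R^2=0$ at the points $(1,0)$ and $(0,1)$, whereas the untwisted $\operatorname{Ext}^2$ is $k$. Both modules come from matched pairs.

- Take $M=A/(t-1)$ and $N=B/(x)$. Let $c_{B,M}(b\otimes m)=m\otimes b(0)$, and let the crossings involving $N$ be flips. Then (H1) holds and (H2) fails.
- Take $M=A/(t)$ and $N=B/(x-1)$. Let $c_{N,A}(n\otimes a)=a(0)\otimes n$, and let the crossings involving $M$ be flips. Then (H2) holds and (H1) fails.

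Bijectivity of all four crossings cannot replace (H2). Take $A=B=k$ and $M=N=k^2$, and let $c_{N,M}$ be the identity of $k^2\otimes k^2$. Then $\iota_A(u)=\iota_B(u)=1\otimes u$. So multiplication $E_B\otimes E_A\to E_R$ is not bijective, although $\kappa$ is.

## 5. Artin–Schelter regularity

From now on $k$ is a field. Connected graded algebras are assumed to be locally finite. For such an algebra $\Lambda$, put $\Omega_\Lambda=\operatorname{RHom}_\Lambda(k,\Lambda)$, computed with graded right modules. We suppress shifts of the internal grading.

As in [WZ], $\Lambda$ is *AS-regular* if it has finite global dimension $d$ and $\Omega_\Lambda\simeq k[-d]$. It is *Ext-finite* if every $\operatorname{Tor}_i^\Lambda(k,k)$ is finite-dimensional. AS-regular algebras are Ext-finite [SZ, Proposition 3.1]. So their trivial module is *perfect*, meaning that it has a finite resolution by finitely generated projectives. Dualizing this resolution shows that AS-regularity is left-right symmetric.

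Wu and Zhu [WZ, Theorem 4.3] show that graded Takeuchi smash products satisfying either inclusion below preserve AS-regularity. Wang, Shen and Lu proved preservation for certain invertible twists when $B$ has a pure resolution (see the introduction of [SZL]). We remove these restrictions and prove a converse.

**Theorem B.** *Let $A,B$ be connected graded. Suppose that $\tau$ preserves total degree and that $\tau(B\otimes A_+)\subseteq A_+\otimes B$. The following are equivalent.*

1. *$R=A\otimes_\tau B$ is AS-regular and $A$ is Ext-finite.*
2. *$A$ and $B$ are AS-regular and $\tau$ is bijective.*

*In that case the global dimensions add. If instead $\tau(B_+\otimes A)\subseteq A\otimes B_+$, the same holds with $B$ Ext-finite in condition 1. If both inclusions hold, the Ext-finiteness clause can be omitted.*

We first prove a standard lemma.

**Lemma 4.** *If $k$ is perfect over $\Lambda$ and $\mathrm H^*(\Omega_\Lambda)$ is finite-dimensional, then $\Lambda$ is AS-regular.*

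*Proof.* Let $e$ be the global dimension. Minimal resolutions show that $\operatorname{Ext}^e(k,\Lambda)\neq0$ on both sides. Let $i$ and $i'$ be the lowest nonvanishing degrees of $\operatorname{Ext}^*(k,\Lambda)$ for right and left modules respectively.

Let $V\neq0$ be a finite-dimensional graded left module. Then $\operatorname{Ext}^j(V,\Lambda)$ vanishes for $j\notin[i',e]$. It is nonzero for $j=i'$ and for $j=e$, since $k$ is both a quotient and a submodule of $V$.

Biduality gives a spectral sequence $\operatorname{Ext}^j(\mathrm H^t\Omega_\Lambda,\Lambda)\Rightarrow k$, in total degree $j-t$. The nonzero corner terms in total degrees $i'-e$ and $e-i$ survive. Hence $i=i'=e$, and then $\dim\mathrm H^e\Omega_\Lambda\cdot\dim\operatorname{Ext}^e({}_\Lambda k,\Lambda)=1$. ∎

*Proof of Theorem B.* The subspace $A_+R=A_+\otimes B$ is a two-sided ideal with quotient $B$. So $B$ is a retract of $R$, and $RA_+\subseteq A_+R$.

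Under either condition, $k$ is perfect over $A$ and over $B$. Indeed, under condition 1 we have $\operatorname{gldim}A\le\operatorname{gldim}R$ because ${}_AR$ is free, and $\operatorname{Tor}^B(k,k)$ is a summand of $\operatorname{Tor}^R(k,k)$. Let $d_1,d_2$ be the global dimensions of $A,B$.

The right $R$-module $B=k\otimes_A^LR$ is therefore perfect. Put $U=\operatorname{RHom}_R(B,R)$, a complex of $R$-$B$-bimodules. Adjunction gives
$$U\simeq R\otimes_A^L\Omega_A\ \text{ as left $R$-complexes},\qquad\Omega_R\simeq\operatorname{RHom}_B(k,U)\simeq U\otimes^L_B\Omega_B.\tag{7}$$

*2 implies 1.* Since $k$ is perfect over $B$ and $B$ is perfect over $R$, the module $k$ is perfect over $R$. Since $\tau$ is bijective, $R_A\cong B\otimes A$ is free, and comparing Hilbert series gives $RA_+=A_+R$. By (7), $U\simeq B[-d_1]$ as a left $R$-complex.

The right $B$-action on this cohomology commutes with the left action. It is therefore given by a graded algebra endomorphism $\nu$ of $B$. This action is obtained by applying $\operatorname{RHom}_R(-,R)$ to $B=\operatorname{End}_R(B)$, and that functor is fully faithful on perfect complexes. So $\nu$ is injective, and hence bijective by local finiteness.

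Thus $U\simeq B[-d_1]$ as a right $B$-complex, and (7) gives $\Omega_R\simeq k[-d_1-d_2]$. So $R$ is AS-regular of dimension $d_1+d_2$.

*1 implies 2.* Since $B_R$ is perfect, $\operatorname{Ext}^*_R(k,B)$ is finite-dimensional. Inflation followed by restriction exhibits $\operatorname{Ext}^*_B(k,B)$ as a summand of it. By Lemma 4, $B$ is AS-regular.

Now (7) shows that $U\otimes_B^Lk$ has one-dimensional cohomology. The cohomology of $U$ is bounded, and is bounded below in internal degree. So $U$ has a minimal free resolution over $B$, and that resolution has just one generator. Hence $U$ has a single nonzero cohomology module, which is a shift of $B$.

Let $W=\mathrm H^{d_1}(\Omega_A)\ne0$, shifted to begin in degree $0$. Then $W$ surjects onto $k$, and we obtain surjections
$$\mathrm H^{d_1}(U)=R\otimes_AW\twoheadrightarrow R/RA_+\twoheadrightarrow R/A_+R=B.$$
The first term begins in degree $0$, so it has the Hilbert series of $B$. Both maps are therefore bijective, and $R=B+RA_+$.

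Induction on degree gives $R=BA$. So $\tau$ is surjective, and hence bijective. Then $R_A$ is free, and $\mathrm H^j(U)\cong B\otimes\mathrm H^j(\Omega_A)$ as graded spaces. This forces $\Omega_A\simeq k[-d_1]$.

The version with the other inclusion follows by passing to opposite algebras. If both inclusions hold, then $A$ is also a retract of $R$, so it is Ext-finite whenever $R$ is. ∎

**Example.** Some hypothesis like the inclusion is necessary. By Theorem B, $R=k\langle s,t\rangle/(ts)$ is not AS-regular. Put $x=s+t$ and $y=s+\zeta t$, with $\zeta\neq0,1$. The coefficient of $s^{n-r}t^r$ in $x^{n-j}y^j$ is $\zeta^{\min(r,j)}$. This matrix has determinant $\prod_{j=1}^n(\zeta^j-\zeta^{j-1})\ne0$. So the $x^iy^j$ form a basis, and by symmetry so do the $y^jx^i$. Thus $R=k[x]\otimes_\tau k[y]$ with $\tau$ graded and bijective.

## 6. Takeuchi smash products without gradings

For an algebra $\Lambda$, put $\omega_\Lambda=\operatorname{Ext}^*_{\Lambda^e}(\Lambda,\Lambda\otimes\Lambda)$. Ext is taken for the outer bimodule structure, and $\omega_\Lambda$ is a bimodule through the inner structure $r(s\otimes t)r'=sr'\otimes rt$.

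The algebra is *skew Calabi–Yau* of dimension $d$ if it is a perfect bimodule and $\omega_\Lambda\cong\Lambda^\mu$ is concentrated in degree $d$, for an automorphism $\mu$. The last isomorphism means that some $e$ freely generates $\omega_\Lambda$ on each side. The *Nakayama automorphism* $\mu$ is then given by $er=\mu(r)e$.

The skew Calabi–Yau property was studied for $A\#H$ in [LM] and for Ore extensions in [LWW]. The next theorem allows a general comodule algebra $B$.

**Theorem C.** *Let $R=A\#B$, where $A$ and $B$ are pseudo-coherent as bimodules.*

1. *$R$ is pseudo-coherent as a bimodule. There are an $H$-action $\triangleright$ on $\omega_A$ and an $H$-coaction on $\omega_B$ such that $\omega_R\cong\omega_A\otimes\omega_B$, with*
$$ab\,(f\otimes g)=a(b_{-1}\triangleright f)\otimes b_0g,\qquad(f\otimes g)\,ab=f\,(g_{-1}\cdot a)\otimes g_0b.\tag{8}$$
2. *If $A,B$ are skew Calabi–Yau of dimensions $d_1,d_2$, then $\omega_R\cong R^\mu$ in degree $d_1+d_2$, for an automorphism $\mu$. So $R$ is skew Calabi–Yau if and only if $\operatorname{pd}_{R^e}R<\infty$.*
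3. *In the situation of part 2, this finiteness holds if $B$ is connected graded and the coaction preserves each $B_n$. It can fail in general.*

*Proof.* **Pseudo-coherence.** For a comodule $V$, make $A\otimes V$ an $A$-bimodule by $(a\otimes v)a'=a(v_{-1}\cdot a')\otimes v_0$. This is an exact monoidal functor from comodules to $A$-bimodules, and it sends $B$ to $R$.

As in [WZ, §1], Schanuel's lemma and local finiteness of comodules give a colinear bimodule resolution of $B$ with terms $B\otimes V_n\otimes B$, where the $V_n$ are finite-dimensional comodules. Applying the functor resolves $R$ by the bimodules
$$R\otimes_A(A\otimes V_n)\otimes_AR.\tag{9}$$

Let $P$ resolve $A$ by finitely generated projective bimodules. Since $A\otimes V_n$ is free of finite rank on the left, $(A\otimes V_n)\otimes_AP$ is a resolution of $A\otimes V_n$ of the same kind. As $R$ is free over $A$ on both sides, each bimodule (9) is pseudo-coherent, of projective dimension at most $\operatorname{pd}_{A^e}A$. A module with a resolution by pseudo-coherent modules is pseudo-coherent, so $R$ is.

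**The action and coaction.** Consider the Hochschild complexes
$$\mathcal A=\operatorname{Hom}(A^\bullet,A\otimes A),\qquad \mathcal B(W)=\operatorname{Hom}(B^\bullet,W\otimes B\otimes B),$$
where $W$ is a vector space. By pseudo-coherence, $\mathrm H^*\mathcal B(W)=W\otimes\omega_B$. For $f\in\mathcal A$ and $g\in\mathcal B(k)$, define
$$(h\triangleright f)(\mathbf a)=(S^2(h_3)\otimes h_1)\cdot f(S(h_2)\cdot\mathbf a),$$
$$(\rho g)(\mathbf b)=S^2(y_{-1})S(\mathbf b_{-1})x_{-1}\otimes x_0\otimes y_0,\qquad\text{where }g(\mathbf b_0)=x\otimes y.$$

Both operations clearly commute with the inner cofaces. They commute with the outer cofaces by the antipode axioms and the identity $S^2(h_2)S(h_1)=\varepsilon(h)$. The first is an action. The second is counital and coassociative, when applied in the same way to each $\mathcal B(W)$. So they induce an action on $\omega_A$ and a coaction on $\omega_B$. The definitions give
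$$\begin{aligned}h\triangleright(afa')&=(h_1\cdot a)(h_2\triangleright f)(S^2(h_3)\cdot a'),\\ \rho(bgb')&=S^2(b_{-1})g_{-1}b'_{-1}\otimes b_0g_0b'_0.\end{aligned}\tag{10}$$

**The comparison map.** By Proposition 3, $\omega_R$ is the cohomology of $\mathcal C^{q,p}=\operatorname{Hom}(B^q\otimes A^p,R\otimes R)$. In terms of the outer actions, the four outer cofaces of $\phi$ take the values
$$b\,\phi(\mathbf b\otimes\mathbf a),\quad\phi(\mathbf b\otimes b_{-1}\cdot\mathbf a)\,b_0,\quad(\mathbf b_{-1}\cdot a)\,\phi(\mathbf b_0\otimes\mathbf a),\quad\phi(\mathbf b\otimes\mathbf a)\,a .$$
The double complex $\mathcal B(\mathcal A)$ has cohomology $\omega_A\otimes\omega_B$. Define $\Xi:\mathcal B(\mathcal A)\to\mathcal C$ by
$$\Xi G(\mathbf b\otimes\mathbf a)=\big(\mathbf b_{-1}S(y_{-2})\cdot s\big)x\otimes t\,y_0,\tag{11}$$
where $G(\mathbf b_0)=f\otimes x\otimes y$ and $f(y_{-1}\cdot\mathbf a)=s\otimes t$.

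This map commutes with the inner cofaces, since the multiplications of $A$ and $B$ are $H$-linear and $H$-colinear respectively. For the four outer cofaces, in the order listed, substitute into (11) and use
$$(b_{-1}\cdot s)b_0=bs,\quad h_1S(h_2)=\varepsilon(h),\quad S(h_1)\cdot\big((h_2\cdot a)s\big)=a\,(S(h)\cdot s),\quad(y_{-1}\cdot a)y_0=ya .$$

Identify $A\otimes B\otimes B\otimes A$ with $R\otimes R$ by $s\otimes x\otimes y\otimes t\mapsto sx\otimes yt$. Since $ty=y_0(S^{-1}(y_{-1})\cdot t)$, for fixed $q$ the map $\Xi$ is the composite of the following three maps:

- the automorphism induced by $f\otimes x\otimes y\mapsto S^{-1}(y_{-1})\triangleright f\otimes x\otimes y_0$;
- the map induced by $\mathcal A\otimes B\otimes B\to\operatorname{Hom}(A^\bullet,A\otimes B\otimes B\otimes A)$, which is a quasi-isomorphism because $A$ is pseudo-coherent;
- the bijection $\psi\mapsto\big(\mathbf b\otimes\mathbf a\mapsto\mathbf b_{-1}\cdot\psi(\mathbf b_0\otimes\mathbf a)\big)$, with $H$ acting on the first factor $A$, which carries the Hochschild differential to $\delta$.

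Hence $\Xi$ is a quasi-isomorphism.

**The bimodule structure.** By (11), inner left multiplication by $a$ corresponds to $f\mapsto af$, and inner right multiplication by $b$ corresponds to $x\mapsto xb$.

Inner left multiplication by $b$ corresponds to $f\otimes x\otimes y\mapsto b_{-1}\triangleright f\otimes x\otimes b_0y$. Indeed, the first of the three maps sends this element to $S^{-1}(y_{-1})\triangleright f\otimes x\otimes by_0$.

For inner right multiplication by $a$, put
$$G'(\mathbf b)=f\,\big(S^2(y_{-1})S(\mathbf b_{-1})x_{-1}\cdot a\big)\otimes x_0\otimes y_0,\qquad\text{where }G(\mathbf b_0)=f\otimes x\otimes y.$$
Then
$$\begin{aligned}\Xi G'(\mathbf b\otimes\mathbf a)&=\big(\mathbf b_{-3}S(y_{-2})\cdot s\big)\big(\mathbf b_{-2}S(y_{-3})S^2(y_{-4})S(\mathbf b_{-1})x_{-1}\cdot a\big)x_0\otimes ty_0\\&=\big(\mathbf b_{-1}S(y_{-2})\cdot s\big)xa\otimes ty_0 .\end{aligned}$$
Passing to cohomology gives (8), and proves part 1.

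**Part 2.** For every module $X$, comodule $Y$ and integer $j$, the map $y\otimes x\mapsto y_0\otimes S^j(y_{-1})\cdot x$ is bijective. Indeed, the maps for $j=2i$ and $j=2i-1$ are mutually inverse. In particular,
$$\vartheta(g\otimes f)=S^{-2}(g_{-1})\triangleright f\otimes g_0$$
is a bijection $\omega_B\otimes\omega_A\to\omega_R$. From (8) and (10),
$$\begin{aligned}b\,\vartheta(g\otimes f)&=\vartheta(bg\otimes f),& a\,\vartheta(g\otimes f)&=\vartheta\big(g_0\otimes(S^{-3}(g_{-1})\cdot a)f\big),\\ \vartheta(g\otimes f)\,a&=\vartheta(g\otimes fa),&\vartheta(g\otimes f)\,b&=\vartheta\big(gb_0\otimes S^{-3}(b_{-1})\triangleright f\big).\end{aligned}$$

Let $e_A,e_B$ freely generate $\omega_A,\omega_B$ on each side, and put $e=\vartheta(e_B\otimes e_A)$. The first row expresses $a\otimes b\mapsto abe$ as a composite of bijections. The second row does the same for $a\otimes b\mapsto eab$. So $e$ freely generates $\omega_R$ on each side, and $er=\mu(r)e$ defines an automorphism $\mu$. A pseudo-coherent module is perfect exactly when its projective dimension is finite, so part 2 follows.

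**Part 3.** Choose the resolution of $B$ in the first step to be graded. A sufficiently high syzygy $Z$ is a finitely generated graded projective $B^e$-module, so it is graded free. Filter $Z$ by the sub-bimodules generated in degrees at most $j$. These are subcomodules, the filtration is finite, and its quotients have the form $B\otimes V\otimes B$. Thus $A\otimes Z$ has a finite filtration by bimodules of the form (9). Hence $\operatorname{pd}_{R^e}R<\infty$.

For the counterexample, assume $\operatorname{char}k\ne2$. Let $H$ be Sweedler's Hopf algebra, generated by a grouplike element $g$ and an element $x$ with
$$g^2=1,\qquad x^2=0,\qquad gx=-xg,\qquad\Delta x=g\otimes x+x\otimes1.$$
Let $A=k[a]/(a^2-1)$, with $g\cdot a=-a$ and $x\cdot a=2$. Let $B=k[b]/(b^2-1)$, with coaction $b\mapsto g\otimes b+x\otimes1$. Both algebras are isomorphic to $k\times k$, so they are Calabi–Yau of dimension $0$.

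In $R$ we have $ab+ba=2$. So $z=a-b$ satisfies $z^2=0$ and $az=-za$, and $R\cong H$ as an algebra. This algebra is self-injective and not semisimple, so it has infinite global dimension. ∎

This example also shows that the formula $\operatorname{gldim}A\#B=\operatorname{gldim}A+\operatorname{gldim}B$, stated for semiprimary algebras in [WZ, Corollary 2.9], needs an additional hypothesis. We have not used that formula.

**Corollary 5.** *Let $A,B$ be skew Calabi–Yau, with Nakayama automorphisms $\mu_A,\mu_B$ defined by $e_A,e_B$. Suppose that $h\triangleright e_A=\chi(h)e_A$ for a character $\chi$, and that $\rho(e_B)=\gamma\otimes e_B$ for a grouplike element $\gamma$. Then the automorphism in Theorem C is*
$$\mu(a\#b)=\mu_A(\gamma\cdot a)\,\#\,\chi(Sb_{-1})\,\mu_B(b_0).$$

*Proof.* Here $e$ is a nonzero scalar multiple of $e_A\otimes e_B$, and (8) gives $ea=\mu_A(\gamma\cdot a)e$. Applying (10) to $e_Bb=\mu_B(b)e_B$ shows that the coaction sends $\mu_B(b)$ to $\gamma S^{-2}(b_{-1})\gamma^{-1}\otimes\mu_B(b_0)$. Characters are invariant under $S^2$ and under conjugation, so (8) gives $\mu_B(b)e=\chi(b_{-1})\,eb_0$. Therefore $eb=\chi(Sb_{-1})\mu_B(b_0)e$. ∎

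The two hypotheses hold automatically when $A,B$ are connected graded and the action and coaction preserve degrees, because $ke_A$ and $ke_B$ are then the lowest-degree components. The formula has the same form as [WZ, Proposition 4.5], with $\chi S$ and $\gamma$ in the roles of the homological determinant and codeterminant. That proposition assumes that $A$, $B$ and $A\#B$ are noetherian and that $A,B$ are generated in degree one. Corollary 5 needs none of these assumptions.
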